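# Spatial preferential attachment models: the phase transition in the nonrobust regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the degree-driven spatial preferential attachment model with attachment slope $\gamma\in(0,1)$ and profile exponent $\delta>1$. Gracar and Mönch showed that the critical retention probability $p_c$ for vertex percolation is positive when $\delta(1/\gamma-1)>1$. We describe the transition at $p_c$ in every dimension $d\ge2$, for all such parameters with $\delta\min\{1/2,1-\gamma\}\neq1$. The transition is sharp and continuous: cluster sizes obey a power-law bound uniformly in $p\le p_c$, including $p=p_c$. For every $p>p_c$, percolation survives the removal of old vertices and long edges, and typical distances in the giant component are of logarithmic order.

**MSC:** 60K35, 05C80, 60G55. **Keywords:** spatial preferential attachment, percolation, sharpness, continuity, small world, scale invariance.

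## 1 Introduction

In the spatial preferential attachment model of Jacob and Mörters [19], a new vertex prefers older vertices that are close to it and already have many neighbours. If the attachment rule has asymptotic slope $\gamma$, the degrees follow a power law with exponent $1+1/\gamma$. A spatial profile with decay exponent $\delta$ produces clustering. The graph is therefore not locally a tree, and the branching process methods available for nonspatial preferential attachment [6, 8] do not apply.

Retain each vertex with probability $p$. Jacob and Mörters [20] showed that a giant component exists for every $p>0$ if $\delta(1/\gamma-1)<1$. Gracar and Mönch [14] recently proved the conjectured converse: if $\delta(1/\gamma-1)>1$, the critical retention probability $p_c$ is positive. The same boundary had been found for the age-dependent random connection model, a simplification with conditionally independent edges [11, 13].

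The argument of [14] is a first moment bound for small $p$. It leaves open whether there is percolation at $p_c$, how large clusters are just below $p_c$, and whether the giant above $p_c$ is a small world. The last question was raised by Hirsch and Mönch [16, Section 5]. They proved a doubly logarithmic distance bound in the robust regime, and suggested that a nonrobust giant might have polylogarithmic or even logarithmic distances.

For models with independent edges, several tools address such questions. Grimmett and Marstrand [15] showed that supercritical lattice percolation survives in slabs. Supercritical sharpness has since been proved for Voronoi percolation [5] and on all transitive graphs [7], and absence of critical Bernoulli percolation on $\mathbb Z^3$ was obtained in [23]. For long-range percolation with slowly decaying kernel, Berger [3] proved that the transition is continuous. Mönch [22] extended this, together with a truncation theorem, to inhomogeneous models in the *weak decay regime*. He notes that his framework does not cover spatial preferential attachment.

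We answer the three questions for the degree-driven model in dimensions $d\ge2$. There is no percolation at $p_c$. Up to and including $p_c$, the largest component in volume $t$ has at most $t^{1-c}$ vertices. Above $p_c$, typical distances are of order $\log t$. The result covers both weak and strong decay, and excludes only the curve that separates them.

Two features obstruct the usual methods. First, an edge to an old vertex depends on all earlier children of that vertex, including the deleted ones. Distinct clusters can share a deleted child and reinforce each other, so neither the usual spatial Markov property nor the BK inequality applies to them. Second, the model is scale invariant. For every $p>0$, annuli of all sizes are crossed with probability bounded below, so the standard finite-size criteria for subcriticality fail.

We use scale invariance to get around the dependence. Dyadic layers of birth times give independent copies of one model, as in the hyperbolic picture of Gracar and Lees [12] and in percolation on nonunimodular graphs [17, 18]. We show that the probability of climbing $n$ layers either decays exponentially, or else large clusters are locally unique. The second alternative is an open condition in $p$.

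The main step is to show that every long cluster contains old vertices all along its way. For this we reveal space-time along a slanted surface. Whenever the cluster grows, an entire cone of older vertices above the point of growth is still unexplored, and the cluster can try to climb into it. Long clusters are then merged by an unused layer, in the spirit of Benjamini and Tassion [2]. Since we add layers rather than increase $p$, the argument applies at $p_c$ itself. In the weak decay regime we merge clusters by long edges, following the idea of [3, 22].

Section 2 states the result and Section 3 collects edge estimates. Section 4 introduces the climbing dichotomy. Sections 5 and 6 treat long clusters under strong decay, and Section 7 proves local uniqueness. Section 8 concerns graph distances, and Section 9 passes to finite graphs and proves Theorem A.

## 2 Model and result

Let $\mathcal X$ be a Poisson process of intensity one on $\mathbb H=\mathbb R^d\times(0,\infty)$. A point $\mathbf x=(x,s)$ is a vertex with position $x$ and birth time $s$. Pairs of vertices carry marks $V_{\mathbf x,\mathbf y}$ and vertices carry marks $U_{\mathbf x}$, all independent and uniform on $[0,1]$. A vertex $\mathbf y=(y,u)$ with $u>s$ becomes a *child* of $\mathbf x$, and the two are joined by an edge, if and only if

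$$V_{\mathbf x,\mathbf y}\le\varphi\Big(\frac{u|x-y|^d}{f(Z_{\mathbf x}(u-))}\Big). \tag{2.1}$$

Here $Z_{\mathbf x}(u)$ counts the children of $\mathbf x$ born by time $u$. We make the assumptions of [14]:

- $f:\mathbb N_0\to(0,\infty)$ is nondecreasing, and $f(k)/k\to\gamma\in(0,1)$;
- $\varphi:[0,\infty)\to(0,1)$ is nonincreasing and regularly varying with index $-\delta<-1$, and $\int_{\mathbb R^d}\varphi(|z|^d)\,dz=1$.

Call the resulting graph $G$, and let $G^\infty$ be its subgraph of vertices born by time $1$. The finite graph $G^t$ is built like $G^\infty$ on the torus of volume $t$. A vertex is *retained* if $U_{\mathbf x}\le p$, and a superscript $p$ on the left denotes the subgraph of retained vertices. Deleted vertices still count in (2.1). We write $C_1({}^pG^t)$ for a largest component of ${}^pG^t$.

Let $Q=[0,1)^d$. Add a retained *root*, uniformly distributed in $Q\times(0,1]$, and let $\mathcal C$ be its component in ${}^pG^\infty$. Put

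$$\theta(p)=\mathbb P_p(|\mathcal C|=\infty),\qquad p_c=\sup\{p\in(0,1]:\theta(p)=0\}.$$

If $\delta(1/\gamma-1)>1$, then $p_c>0$ by [14, Theorem A]. We speak of *weak decay* if $\delta\min\{1/2,1-\gamma\}<1$, and of *strong decay* if $\delta\min\{1/2,1-\gamma\}>1$.

**Theorem A.** *Let $d\ge2$, $\delta(1/\gamma-1)>1$ and $\delta\min\{1/2,1-\gamma\}\ne1$.*

*(i) There are $c,C>0$ such that, for all $p\le p_c$ and $k\ge1$,*

$$\mathbb P_p(|\mathcal C|\ge k)\le Ck^{-c}\qquad\text{and}\qquad \lim_{t\to\infty}\mathbb P\big(|C_1({}^pG^t)|\le t^{1-c}\big)=1 .$$

*In particular $\theta(p_c)=0$. Moreover, $\theta(p)\le C(p-p_c)^c$ for $p>p_c$.*

*(ii) For every $p>p_c$ there are $s>0$ and $\ell<\infty$ such that ${}^pG^\infty$ almost surely still has an infinite component after all vertices born before time $s$ and all edges longer than $\ell$ are removed.*

*(iii) For every $p>p_c$, the giant $C_1({}^pG^t)$ has $(p\theta(p)+o_{\mathbb P}(1))t$ vertices. There are $c_p,C_p>0$ such that the graph distance between two independent uniform vertices of the giant lies in $[c_p\log t,\,C_p\log t]$ with probability tending to one.*

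**Remark 2.1.** The degree of the root has a power-law tail [19], so the bound in (i) has the right form. Also, $p_c<1$ whenever $f(0)$ is large. Indeed, $G^\infty$ contains the random connection model that joins pairs within distance $f(0)^{1/d}$ independently with probability $\varphi(1)$.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model, on $p$, and on parameters that have already been fixed.

## 3 Layers and edge estimates

The *scale* of $\mathbf x=(x,s)$ is $r(\mathbf x)=s^{-1/d}$. Multiplying all positions and scales by the same number preserves the law of $G$. *Layer $j\in\mathbb Z$* consists of the points with $2^j\le r<2^{j+1}$. Thus high layers contain old vertices, layer $j$ has spatial intensity of order $2^{-dj}$, and $G^\infty$ occupies the layers $j\ge0$.

A vertex lies *above* $\Lambda\subset\mathbb R^d$ if its position is in $\Lambda$. We write $\Lambda[i,j]$ for the part of $\mathbb H$ above $\Lambda$ in layers $i,\dots,j$, and put

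$$W_n=\{\mathbf x\in\mathbb H:\max(|x|,r(\mathbf x))<2^n\}.$$

For $D\subset\mathbb H$, let $G[D]$ be the graph built by (2.1) from the points in $D$ alone. Graphs built from disjoint sets are independent. In logarithmic time, the indegree of a vertex in $G$ is a pure birth chain with rates $f(k)$. This chain does not explode, and it dominates the indegree in $G[D]$ and in $G^t$.

**Lemma 3.1.** *Let $D\subset D'$.*

*(a) $G[D]$ is a subgraph of $G[D']$.*

*(b) If all children of $\mathbf x\in D$ in $G[D']$ born by time $u$ lie in $D$, then $\mathbf x$ has the same children up to time $u$ in $G[D]$.*

*(c) If one point $\mathbf v$ is added, every new edge either contains $\mathbf v$, or joins a parent of $\mathbf v$ to a vertex younger than $\mathbf v$.*

*Proof.* The right side of (2.1) is nondecreasing in the indegree. Induction over the children of $\mathbf x$ in order of birth gives (a) and (b). Part (c) follows from (b). ∎

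The same proof applies if certain pairs are forbidden, so that they neither become edges nor count towards degrees. It also shows that forbidding pairs or increasing distances can only remove edges.

By (b), $G[\mathbb R^d[i,j]]$ is an induced subgraph of $G$. Also, every finite path of $G[D]$ is already present in the graph built from a compact part of $D$.

Call a pair *firm* if (2.1) holds with $f(0)$ in place of $f(Z_{\mathbf x}(u-))$. A firm pair is an edge of every $G[D]$ containing both its vertices. Given the points, different pairs are firm independently. Fix any $\delta'>\delta$. By Potter's bounds [4], a pair at distance $\ell$ whose younger vertex has scale $r$ is firm with probability at least

$$c\,(1+\ell/r)^{-d\delta'}. \tag{3.1}$$

**Lemma 3.2.** *(a) In $G^\infty$ and in $G^t$, the expected number of edges with an endpoint above $Q$ that have length at least $\ell$, or an endpoint of scale at least $\ell$, is at most $C\ell^{-c}$.*

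*Under strong decay the following also hold.*

*(b) The probability that $G$ has an edge between $W_0$ and $W_n^c$ is at most $C2^{-cn}$.*

*(c) There is $\kappa\in(0,1)$ with the following property. For bounded $\Lambda$, consider the edges within the layers below $-u$ that have an endpoint above $\Lambda$. With probability tending to one as $u\to\infty$, each of them has length at most $2^{\kappa j}$, where $j$ is the layer of its younger endpoint.*

*Proof.* Take $\bar\gamma\in(\gamma,1)$ and $\eta\in(1,\delta)$. The rule $f$ is bounded by an affine rule of slope $\bar\gamma$. So a vertex born at time $s$ satisfies $\mathbb Ef(Z(u))^\eta\le C(u/s)^{\bar\gamma\eta}$, by [14, Lemma 4.1]. Since $\varphi(v)\le Cv^{-\eta}$, two given vertices of scales $r>r'$ are adjacent with probability at most

$$C\min\big\{1,(r^{\bar\gamma}r'^{\,1-\bar\gamma}/|x-y|)^{d\eta}\big\}.$$

Put $\mu=d(\eta\bar\gamma-1)$ and $\nu=d(\eta(1-\bar\gamma)-1)$. By Mecke's formula, the expected number of edges between layers $i\ge j$, with an endpoint above $Q$ and of length at least $\ell$, is at most

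$$C\min\big\{2^{-d(1-\bar\gamma)i-d\bar\gamma j},\ \ell^{-d(\eta-1)}2^{\mu i+\nu j}\big\}. \tag{3.2}$$

For (a), use the first bound when $i\ge c'\log_2\ell$ and the second otherwise, with $c'$ small.

Under strong decay we can choose $\eta>2$ with $\eta(1-\bar\gamma)>1$. Then $\nu>0$ and $\mu+\nu>0$, so there is $c_1>0$ with $\sum_{i=j}^02^{\mu i+\nu j}\le C2^{c_1j}$ for $j\le0$. This gives (c) for $\kappa<c_1/(d(\eta-1))$. It also bounds the edges in (b) with both endpoints in negative layers.

Now let the endpoint outside $W_n$ lie in layer $i\ge0$. Put $k=\max(i,n)$ and fix a small $\kappa'>0$. This endpoint can be within distance $2^{(1-\kappa')k}$ of the origin only if $i\ge n$. Such a vertex exists with probability at most $C2^{-d\kappa'n}$. The expected number of the remaining edges is at most

$$C\sum_{i\ge0}2^{\mu i-(1-\kappa')kd(\eta-1)}\le C2^{-cn},$$

because $\mu<d(\eta-1)$. ∎

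## 4 Ladders

Let $a_n$ be the probability that some vertex above $Q$ is connected to layer $n$ in ${}^pG[\mathbb R^d[0,n]]$. We call $p$ *climbing* if $\limsup_n a_n^{1/n}=1$.

**Proposition 4.1.** *Let $\mathsf E_n$ be the event that some vertex above $Q$ is connected to $W_n^c$ in ${}^pG^\infty$. If $p$ is not climbing, then $\mathbb P(\mathsf E_n)\le C2^{-cn}$ and $\mathbb P_p(|\mathcal C|\ge k)\le Ck^{-c}$.*

*Proof.* Let $m=\lfloor c'n\rfloor$ with $c'$ small, and let $N=4^{dm}$. Let $\mathsf F$ be the event that a vertex above $Q$ is connected in ${}^pG^\infty$ to a layer of index at least $m$. Stopping a path at its oldest vertex shows $\mathbb P(\mathsf F)\le\sum_{k\ge m}a_k\le C2^{-cm}$.

Let $\mathcal A$ be the union of the components of ${}^pG[\mathbb R^d[0,m-1]]$ with a vertex above $Q$. Condition on the layers below $m$. Above each unit lattice cube met by $\mathcal A$, independently, a retained vertex of layer $m$ forms a firm pair with a vertex of $\mathcal A$ with probability at least $c2^{-dm}$. Hence the probability that $\mathcal A$ meets more than $N$ cubes and $\mathsf F$ fails is at most $\exp(-c2^{dm})$.

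In the remaining case, $\mathsf E_n$ requires a component that meets $Q$, meets at most $N$ cubes, and has an edge of length at least $2^{n-1}/N$. Let each edge of this length in a component meeting at most $N$ cubes send unit mass to every cube met by that component. By translation invariance and Lemma 3.2(a), the expected mass received by $Q$ is at most $CN(2^n/N)^{-c}$. This proves the first bound.

By Mecke's formula and Cauchy–Schwarz, $\mathbb P_p(\mathcal C\not\subset W_n)\le C\,\mathbb P(\mathsf E_n)^{1/2}$. The expected number of vertices of $G^\infty$ in $W_n$ is at most $C2^{dn}$. Choosing $2^{dn}$ of order $\sqrt k$ gives the second bound. ∎

In particular, $p$ is climbing whenever $\theta(p)>0$. If $p$ is climbing, layers can be climbed at a small exponential cost using bounded regions.

**Lemma 4.2.** *Let $p$ be climbing and $\varepsilon\in(0,1/2]$. There are integers $h\ge3$ and $R\ge1$ such that the following holds with $q=2^{-\varepsilon h}$. Given a point $\mathbf v$ with position $v$ in layer $j$, let*

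$$D(\mathbf v)=B(v,R2^j)[j+2,\,j+h].$$

*With probability at least $q$, the graph ${}^pG[D(\mathbf v)]$ has a path from a vertex forming a firm pair with $\mathbf v$ to a vertex of layer $j+h$.*

*Proof.* Choose a large $n$ with $a_n\ge2^{-\varepsilon n/2}$, and put $h=n+2$. For large $R$, the event defining $a_n$ occurs in the graph built from $B(0,R/4)[0,n]$ with probability at least $a_n/2$. Rescale by $2^{j+2}$ and translate by $v$. The first vertex of the path is then within distance $4\sqrt d\,2^j$ of $v$. It forms a firm pair with $\mathbf v$ with probability at least some $c$ that does not depend on $n$. Finally, $ca_n/2\ge q$ for large $n$. ∎

We call this event a *rung* above $\mathbf v$. Using independent coins, we discard some rungs so that the probability is exactly $q$. After a successful rung we choose the oldest possible end vertex and try a rung above it. Repeating this gives the *ladder* above $\mathbf v$.

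Different rungs use disjoint layers, so the first $m$ rungs succeed with probability $q^m$. In that case a retained $\mathbf v$ is connected to layer $j+mh$. Summing a geometric series shows that the $i$th rung only uses

$$B\big(v,\,2R\,2^{j+(i-1)h}\big)\big[j+(i-1)h+2,\ j+ih\big]. \tag{4.1}$$

## 5 Crossings by young vertices

In this section and the next, we assume strong decay and that $p$ is climbing. The first lemma is a multiscale argument of the type used in [10].

**Lemma 5.1.** *For every $m\ge1$, almost surely $W_0$ is connected to $W_m^c$ in ${}^pG$.*

*Proof.* Suppose that this has probability at most $1-c_0$ for some $m$ and some $c_0>0$. We show that $a_n$ decays exponentially.

Give the points of $W_{k+1}\setminus W_k$ the *index* $k$. For an integer interval $I$, let $G\langle I\rangle$ be built from the points with index in $I$. Call $I=[k-\ell,k+\ell]$ a *jump of radius $\ell$* if, in $G\langle I\rangle$, some vertex of index $k$ has a child of index $k\pm\ell$. By Lemma 3.2(b) and scaling, this has probability at most $C2^{-c\ell}$. Disjoint intervals are jumps independently.

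Let a vertex of $G^\infty$ have index $k$, and let $\ell$ be the largest index difference between it and one of its children in $G^\infty$. By Lemma 3.1(b), $[k-\ell,k+\ell]$ is a jump. We call it the jump of that vertex.

Fix a large $H\ge m$, and take $N\ge n/(11H)$ disjoint blocks $I=[b,b+5H)$ in $[n/2,n]$. A block is *covered* if it meets a jump of radius at least $H$. It is *crossed* if ${}^pG\langle I\rangle$ connects $W_{b+2H}$ to $W_{b+3H}^c$. Blocks are crossed independently, each with probability at most $1-c_0$.

Suppose the event defining $a_n$ occurs. Except with probability $C2^{-dn/2}$, its path starts at an index below $n/2$, and it ends at an index at least $n$. We claim that every uncovered block is then crossed. Take a subpath from an index below $b+2H$ to an index at least $b+3H$, whose inner vertices have indices in between. For each edge of this subpath, the jump of the older endpoint meets the block, so it has radius less than $H$. Hence the subpath has indices in $(b+H,b+4H)$, and all children in $G^\infty$ of these older endpoints have indices in the block. The claim follows from Lemma 3.1(b).

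So either at least $(1-c_0/2)N$ blocks are crossed, which has probability at most $e^{-cN}$, or at least $c_0N/2$ blocks are covered. In the second case, Vitali's covering lemma gives disjoint jumps that meet $[0,n]$, have radii $\ell_i\ge H$, and whose threefold enlargements meet all covered blocks. Each enlargement meets at most $4\ell_i/H$ blocks, so $\sum_i\ell_i\ge c_0n/100$. A union bound over such families bounds the probability by

$$2^{-c\,c_0n/200}\exp\Big(C\sum_{\ell\ge H}(n+2\ell+1)2^{-c\ell/2}\Big).$$

Here $c$ and $C$ do not depend on $H$, so this is exponentially small in $n$ when $H$ is large. ∎

**Proposition 5.2.** *For all $u,m\ge1$, almost surely there is a path of ${}^pG$ within the layers below $-u$ from a vertex above $B(0,1)$ to a vertex above $B(0,2^m)^c$.*

*Proof.* Let $\mathsf F$ be the event that there is no such path, and suppose $\mathbb P(\mathsf F)>0$. By Lemma 3.2(b), choose $m'>m$ so that an edge between $W_m$ and $W_{m'}^c$ has probability less than $\mathbb P(\mathsf F)$. Let $Y$ be the part of $W_{m'}$ in layers $\ge-u$, which has finite volume. Let $\mathsf F'$ be the event that $G[\mathbb H\setminus Y]$ has no edge between $W_m$ and $W_{m'}^c$.

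The event $\mathsf F\cap\mathsf F'$ has positive probability and depends only on $\mathbb H\setminus Y$. So with positive probability it occurs and $Y$ contains no points. On this event, a path from $W_0$ stopped on leaving $W_m$ stays in $W_{m'}\setminus Y$, and is therefore excluded by $\mathsf F$. This contradicts Lemma 5.1. ∎

## 6 The slanted sweep

The paths just found may consist of very young vertices. We now show that their clusters contain old vertices along the whole way.

Fix $\kappa$ from Lemma 3.2(c). Apply Lemma 4.2 with $\varepsilon=\min\{\kappa,1/(16d)\}$, and put $L=2R$. A pair in layers $\le0$ is *short* if its distance is at most $L2^{\kappa j}$, where $j$ is the layer of the younger vertex. All pairs involved in a rung within layers $\le0$ are short.

For a cube $\Lambda$ and $A\ge h$, build a graph from the points in $\Lambda[-A,0]$ with all other pairs forbidden. Let $\Gamma(\Lambda,A)$ be its subgraph of retained vertices. It is increasing in $\Lambda$ and contained in ${}^pG[\Lambda[-A,0]]$. A *summit* is a retained vertex in one of the layers $-h+1,\dots,0$.

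**Proposition 6.1.** *Let $g:\mathbb R^d\to\mathbb R$ be $1$-Lipschitz, and let $\alpha<\beta$ satisfy $\{\alpha\le g\le\beta\}\subset\Lambda$. Let $S$ be a set of vertices of $\Gamma(\Lambda,A)$ above $\{g\le\alpha\}$, determined by the points and marks there. The probability that $S$ is connected in $\Gamma(\Lambda,A)$ to a vertex above $\{g\ge\beta\}$, but to no summit above $\{\alpha\le g\le\beta\}$, is at most*

$$Ce^{-c(\beta-\alpha)}.$$

*The constants do not depend on $\Lambda,A,g,\alpha,\beta$ or $S$.*

*Proof.* Reveal the finitely many points of $\Lambda[-A,0]$, with their marks, in increasing order of

$$\Phi(\mathbf x)=g(x)+L\,r(\mathbf x).$$

Start at $\sigma_0=\alpha+4L$, when $S$ is already known. Let $\mathcal K_\sigma$ be the set of vertices connected to $S$ when the graph is built from the points with $\Phi\le\sigma$ only. It increases with $\sigma$.

Call a point $\mathbf v$ a *contact* if adding it, at time $\Phi(\mathbf v)$, would enlarge this set if $\mathbf v$ were retained. Whether $\mathbf v$ is a contact does not depend on $U_{\mathbf v}$. The set $\mathcal K_\sigma$ changes only at contacts.

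*Contacts are close to the cluster.* Let $\mathbf v$ be the first contact after time $\sigma$, and let $j$ be its layer. Adding $\mathbf v$ as a retained vertex creates an edge between retained vertices, with one endpoint $\mathbf z$ in $\mathcal K_\sigma$. By Lemma 3.1(c), this edge either contains $\mathbf v$, or joins a parent of $\mathbf v$ to a vertex younger than $\mathbf v$.

In both cases, $\mathbf v$ is connected to $S$ if it is retained. Moreover, $\mathbf v$ is joined to $\mathbf z$ by at most two short edges whose younger endpoints lie in layers $\le j$. Since $\Phi(\mathbf z)\le\sigma$,

$$\Phi(\mathbf v)\le\sigma+2L2^{\kappa j}+Lr(\mathbf v)\le\sigma+4L2^{\kappa j}. \tag{6.1}$$

*The ladder above a contact is unexplored.* By (4.1), a point $\mathbf y$ in the region of the $i$th rung above $\mathbf v$ satisfies $|y-v|\le Lr(\mathbf y)/4$ and $r(\mathbf v)\le r(\mathbf y)/2$. Therefore

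$$0<\Phi(\mathbf y)-\Phi(\mathbf v)\le4L\,2^{j+ih}. \tag{6.2}$$

*Attempts.* Suppose that $\sigma_n\le\beta-8L$ and that there is a later contact. Let $\mathbf v$, in layer $j$, be the first one, and put $m=\lfloor-j/h\rfloor$. We make an attempt as follows. Reveal $U_{\mathbf v}$. If $\mathbf v$ is retained, examine the rungs of its ladder until one fails or $m$ have succeeded.

By (6.1) and (4.1), all these rungs lie above $\{\alpha\le g\le\beta\}$. By (6.2) and the strong Markov property of the Poisson process, the attempt succeeds with conditional probability $\pi=pq^m$. A success connects $S$ to a summit above $\{\alpha\le g\le\beta\}$.

Let $I\le m$ be the number of rungs examined, and set

$$\sigma_{n+1}=\Phi(\mathbf v)+4L\,2^{j+Ih}.$$

By (6.2), everything examined has been revealed by time $\sigma_{n+1}$. So $\sigma_{n+1}$ is a stopping time, with the coins included in the filtration, and the procedure can be repeated.

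*The time spent is at most proportional to the chance of success.* The duration $T=\sigma_{n+1}-\sigma_n$ is at most $8L$. Condition on the information available when the contact is found. We have $\mathbb P(I\ge i)\le q^{i-1}$, $q2^h\ge2$ and $j+mh\le0$. Hence

$$\mathbb E\,2^{j+Ih}\le2^j+\sum_{i=1}^mq^{i-1}2^{j+ih}\le3q^{m-1}.$$

Also $2^{\kappa j}\le q^m$, because $\varepsilon\le\kappa$. With (6.1), this gives $\mathbb ET\le16L\pi/(pq)$. For $\lambda=pq/(32L)$ it follows that

$$\mathbb E\big[e^{\lambda T};\ \text{the attempt fails}\big]\le1+2\lambda\,\mathbb ET-\pi\le1 .$$

So $e^{\lambda(\sigma_n-\sigma_0)}\mathbf 1\{\text{the first }n\text{ attempts take place and fail}\}$ is a supermartingale.

On the event in the statement, all attempts fail. Further contacts exist as long as $\sigma_n<\beta$, so $\sigma_n$ eventually exceeds $\beta-8L$. Optional stopping bounds the probability by $e^{-\lambda(\beta-\alpha-12L)}$. ∎

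## 7 Local uniqueness

**Definition 7.1.** We call $p$ *locally supercritical* if, for every $\varepsilon_0>0$, there are a length $\ell$, layers $i\le j$, and a translation-covariant rule with the following properties.

1. For each $z\in\mathbb Z^d$, the rule selects at most one retained vertex $\xi_z$ in $(\ell z+[-\ell,\ell]^d)[i,j]$. It uses only the points and marks in $(\ell z+[-10\ell,10\ell]^d)[i,j]$.
2. For each coordinate vector $e$, with probability at least $1-\varepsilon_0$, the vertices $\xi_0$ and $\xi_e$ exist and are connected in ${}^pG\big[[-10\ell,10\ell]^d[i,j]\big]$.

**Proposition 7.2.** *Let $d\ge2$, and assume weak or strong decay. Then every climbing $p$ is locally supercritical.*

*Proof under strong decay.* Let $w$ be a large integer and $M=w\lceil e^{\sqrt w}\rceil$. In this proof, "with high probability" refers to $w\to\infty$, with $A=A(w)$ chosen sufficiently large.

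*Step 1: long clusters are everywhere.* For $y\in w\mathbb Z^d$, put $\Lambda_y=y+[-7M,7M]^d$. Let $\mathbf z_y$ be the oldest summit within distance $w$ of $y$ that is connected in $\Gamma(\Lambda_y,A)$ to sup-distance at least $6M$ from $y$, if there is one.

Proposition 5.2 gives a retained path from $B(y,1)$ to that distance within the layers below $-u$. Stop it when it first gets there. By Lemma 3.2(c) and Lemma 3.1, it is a path of $\Gamma(\Lambda_y,A)$ with probability at least $1-e^{-w}$, if first $u$ and then $A$ are large.

Apply Proposition 6.1 with $g(x)=-|x-y|$ and $[\alpha,\beta]=[-w,-1]$. Take for $S$ the retained vertices at sup-distance at least $6M$ from $y$. We find that $\mathbf z_y$ exists with probability at least $1-Ce^{-cw}$. So with high probability it exists for all $|y|_\infty\le2M$.

*Step 2: long clusters have summits in all shells.* Let $\Lambda=[-10M,10M]^d$. Call a component of $\Gamma(\Lambda,A)$ *long* if it has a summit above $[-3M,3M]^d$ and a vertex with $|x|_\infty\ge4M$. The vertices $\mathbf z_y$ with $|y|_\infty\le2M$ lie in long components. With high probability there are at most $M^{d+1}$ summits above $\Lambda$.

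Let *shell $k$* be $\{kw\le|x|_\infty\le(k+1)w\}$. Apply Proposition 6.1 with $g=|\cdot|_\infty$, taking for $S$ each summit above $[-kw,kw]^d$ in turn. A union bound shows that, with high probability, the following holds for all $k<4M/w$:

$$\text{a long component with a summit above }[-kw,kw]^d\text{ has a summit above shell }k. \tag{7.1}$$

*Step 3: reduction to few classes.* Choose $n=2+mh$ with $2^n$ of order $M^{1-1/(8d)}$. By (7.1), each long component has at least $cM^{1/(8d)}$ summits above $[-4M,4M]^d$ at mutual distance at least $10R2^n$.

For each of these summits, look for a retained vertex of layer $2$ within distance $1$ that forms a firm pair with it. Then try $m$ rungs above that vertex. Given the layers $\le0$, these trials are independent, and each succeeds with probability at least $cq^m\ge cM^{-1/(16d)}$. So with high probability every long component is connected to layer $n$ in

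$$\Gamma'={}^pG\big[\Lambda[-A,0]\cup\Lambda[2,n]\big].$$

With high probability, layer $n$ has at most $M^{1/4}$ vertices above $\Lambda$. The long components then lie in at most $M^{1/4}$ components of $\Gamma'$, which we call *classes*. Layer $1$ has not been used so far.

*Step 4: merging the classes.* Fix a large constant $C_d$ depending only on $d$. Call two classes *neighbours* if there are at least $M^{1/4}$ pairs of summits above $[-3M,3M]^d$, one from each class, such that each pair has distance at most $C_dw$ and the first members are more than $2$ apart.

Consider such a pair. By (3.1), with probability at least $cw^{-2d\delta}$, some retained vertex of layer $1$ within distance $1$ of its first member forms firm pairs with both members. These events are independent for different pairs. So with high probability any two neighbouring classes are connected in ${}^pG[\Lambda[-A,n]]$.

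Suppose that all these events occur, but $\mathbf z_0$ and $\mathbf z_{Me}$ are not connected in that graph. Let $\mathcal U$ be the union of the classes connected to $\mathbf z_0$. For $M+w\le kw\le2M$, the long components of $\mathbf z_0$ and $\mathbf z_{Me}$ both have summits above shell $k$, by (7.1).

Since $d\ge2$, the set $\{y\in w\mathbb Z^d:|y|_\infty=kw\}$ is connected by nearest-neighbour steps. So these two summits are linked by a chain of vertices $\mathbf z_y$ with $|y|_\infty=kw$ and steps of length at most $C_dw$. Some step leads from $\mathcal U$ to a class outside $\mathcal U$.

Using well-separated values of $k$, we obtain at least $cM/w$ such steps, far from each other. There are at most $M^{1/2}$ ordered pairs of classes, so one pair accounts for at least $cM^{1/2}/w\ge M^{1/4}$ steps. These two classes are neighbours, which is a contradiction. Definition 7.1 therefore holds with $\ell=M$ and $\xi_z=\mathbf z_{Mz}$. ∎

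*Proof under weak decay.* Apply Lemma 4.2 with a small $\varepsilon$, to be specified below. Let $n=mh\to\infty$ and $N=2^{(d-2\varepsilon)n}$.

In a cube of side $2^n$, let $Y$ count the unit cubes that contain a retained vertex of layer $0$ whose first $m$ rungs succeed. Then $\mathbb EY\ge c2^{(d-\varepsilon)n}$ and $Y\le2^{dn}$. Hence $Y\ge c2^{(d-\varepsilon)n}$ with probability at least $c2^{-\varepsilon n}$.

The ladders stay above the concentric cube of side $(4R+1)2^n$. Above that cube, layer $n$ has more than $n$ vertices with probability $o(2^{-\varepsilon n})$. So with probability at least $c2^{-\varepsilon n}$, the percolated graph built from this cube and layers $0,\dots,n$ has a component whose vertices in layer $0$ meet at least $N$ unit cubes. Call such a component *large*.

Let $\ell=2^{n+\lceil2\varepsilon n\rceil}$ and $Q_z=\ell z+[-\ell/2,\ell/2)^d$. This cube contains at least $c2^{2d\varepsilon n}$ disjoint cubes of side $(4R+1)2^n$. So ${}^pG[Q_z[0,n]]$ has a large component with high probability. Let $\xi_z$ be the oldest vertex in a large component. It remains to connect the components of $\xi_0$ and $\xi_e$.

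*Case $\delta<2$.* Take $\delta'\in(\delta,2)$. Above each of $N$ unit cubes met in layer $0$ by the first component, look for a retained vertex of layer $-1$ that forms firm pairs with both components. By (3.1), these independent trials all fail with probability at most

$$\exp\big(-cN\min\{1,N\ell^{-d\delta'}\}\big).$$

This tends to zero if $\varepsilon$ is small.

*Case $\delta(1-\gamma)<1$.* Take $\delta'>\delta$ and $\gamma'<\gamma$ with $\delta'(1-\gamma')<1$. Let $\mathbf h$ be the oldest retained vertex of layer $n+1$ above $Q_0$. It exists with high probability, and its birth time $s$ satisfies $s\ell^d\to\infty$. In the graph built from $[-10\ell,10\ell]^d[-1,n+1]$, its indegree $Z$ jumps at time $u$ at rate at least

$$\frac{f(Z)}u\int_{|z|^d\le u\ell^d/f(Z)}\varphi(|z|^d)\,dz .$$

A birth chain with rates $\rho f(k)$ has size $e^{(\rho\gamma+o(1))\sigma}$ at time $\sigma$, almost surely. Using $\rho=1$ as an upper bound shows that $\sup_uf(Z(u))s/u$ is tight. So for every fixed $\rho<1$, the integral exceeds $\rho$ at all times with high probability. Therefore $Z(2^{-d})\ge2^{dn\gamma'}$ with high probability.

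The marks between $\mathbf h$ and layer $0$ are independent of this event and of the two components. Each vertex in layer $0$ of either component is thus adjacent to $\mathbf h$ on an independent event of probability at least $c(\ell^d2^{-dn\gamma'})^{-\delta'}$. For small $\varepsilon$, $N$ times this quantity tends to infinity. So $\mathbf h$ is adjacent to both components with high probability. ∎

**Corollary 7.3.** *Let $d\ge2$. If $p$ is locally supercritical, then there is $p'<p$ such that ${}^{p'}G^\infty$ almost surely has an infinite connected subgraph with finitely many layers and edges of bounded length.*

*Proof.* By scaling, we may take $i=0$ in Definition 7.1. Call the bond $\{z,z+e\}$ of $\mathbb Z^d$ *good* if the translate by $\ell z$ of the event in that definition occurs, its region contains at most $N$ points, and none of these points has $U\in(p',p]$. For large $N$ and $p'$ close to $p$, a bond is good with probability at least $1-2\varepsilon_0$.

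The good bonds form a finitely dependent field whose range depends only on $d$. By [21], if $\varepsilon_0$ is small, this field dominates Bernoulli bond percolation with parameter $3/4$. Along an infinite cluster of good bonds, the vertices $\xi_z$ are connected as required. ∎

## 8 Graph distances

We start with the upper bound. Let $p$ be locally supercritical. Choose $J$ so that the good bonds above use only the layers $0,\dots,J-2$.

Rescaling by $2^{kJ}$ gives independent copies of this construction in the layers $kJ,\dots,(k+1)J-2$, for $k\ge0$. We call these layers *slab $k$*. The layer between two consecutive slabs is unused. In each slab, independently, choose a Bernoulli percolation with parameter $3/4$ contained in the good bonds, and let $\mathcal I_k$ be its infinite cluster. Let $\zeta_k(x)$ be the vertex $\xi_z$ of slab $k$, where $z\in\mathcal I_k$ is such that $2^{kJ}\ell z$ is nearest to $x\in\mathbb R^d$.

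**Lemma 8.1.** *Let $|x-x'|\le2^{kJ}$ and $k'\in\{k,k+1\}$. Let $\rho$ be the least integer such that $\zeta_k(x)$ and $\zeta_{k'}(x')$ are joined by a path of length at most $\rho$ in*

$${}^pG\big[B(x,\rho2^{kJ})[kJ,(k+2)J-2]\big].$$

*Then $\mathbb P(\rho>n)\le C\exp(-n^c)$, uniformly in $k$, $x$ and $x'$.*

*Proof.* By scaling, take $k=0$. We use two estimates for supercritical Bernoulli percolation, see [1] and [9, Section 2]. The infinite cluster misses a ball of radius $n$ with probability at most $Ce^{-cn}$. For $n\ge C|z-z'|$, the sites $z,z'$ are connected at chemical distance greater than $n$ with probability at most $Ce^{-cn}$.

Put $\alpha=1/(4d\delta+2)$. The following holds for both slabs, except with probability $C\exp(-cn^\alpha)$. Every ball of radius $n^\alpha$ in $B(x,n)$ contains a vertex $\xi_z$ with $z$ in the infinite cluster. Any two such vertices of the same slab are joined by at most $Cn$ good bonds, and hence by at most $CNn$ edges.

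On this event there are at least $cn^{1-\alpha}$ well-separated pairs of such vertices, one from each slab, at distance at most $Cn^\alpha$. By (3.1), each pair is joined through a retained vertex of the unused layer with probability at least $cn^{-2d\delta\alpha}$, independently. All these trials fail with probability at most $\exp(-c\sqrt n)$. Otherwise $\rho\le Cn$. ∎

**Proposition 8.2.** *Uniformly in $|x-y|\le\sqrt d\,t^{1/d}$, the following holds with probability tending to one. The vertices $\zeta_0(x)$ and $\zeta_0(y)$ are joined by a retained path of length at most $C\log t$, in the graph built from the points born by time $1$ within distance $o(t^{1/d})$ of the segment $[x,y]$.*

*Proof.* Let $m$ be the largest integer with $2^{mJ}\le t^{1/d}/\sqrt{\log t}$. Join $\zeta_0(x),\zeta_1(x),\dots,\zeta_m(x)$ by Lemma 8.1, with corresponding variables $\rho_0,\dots,\rho_{m-1}$. These are $1$-dependent and have bounded second moments. So their sum is at most $Cm$ with high probability. The paths use only points within distance $\sum_k\rho_k2^{kJ}$ of $x$, and this sum has mean $O(2^{mJ})$. Do the same at $y$.

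Finally, join $\zeta_m(x)$ to $\zeta_m(y)$ by $O(\sqrt{\log t})$ applications of Lemma 8.1 along the segment. The total length has mean $O(\sqrt{\log t})$. With high probability, all these radii are at most $(\log\log t)^C2^{mJ}=o(t^{1/d})$. ∎

The lower bound uses nonrobustness, through the skeleton estimate of Gracar and Mönch.

**Proposition 8.3.** *If $\delta(1/\gamma-1)>1$, there is $c>0$ such that the graph ball of radius $cn$ around the root in $G^\infty$ is contained in $W_n$ with probability at least $1-C2^{-cn}$.*

*Proof.* Choose $\bar\gamma\in(\gamma,1)$ and $\eta\in(1,\delta)$ with $\eta(1/\bar\gamma-1)>1$. For $\mathbf x=(x,s)$ and $\mathbf y=(y,u)$, put

$$\chi(s,u)=(s\wedge u)^{\bar\gamma}(s\vee u)^{1-\bar\gamma},\qquad K(\mathbf x,\mathbf y)=1\wedge\big(\chi(s,u)|x-y|^d\big)^{-\eta}.$$

We recall what we need from [14, Sections 5–7]. There $G^\infty$ is embedded in a locally finite graph $\widehat G$ on the same vertices. A geodesic of $\widehat G$ from the root is thinned to a subsequence called a *separated backbone*. The construction is written for rays. Applied to a finite geodesic, it keeps the last vertex.

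Repeatedly deleting interior local maxima of the birth time leaves the *skeleton* $\mathbf s_0,\dots,\mathbf s_m$. It has the same endpoints as the backbone, and its birth times first decrease and then increase. Take [14, Corollary 5.3] with $p=1$ and sum over block lengths. This shows that the expected number of separated backbones with at most $k$ steps whose skeleton has $m$ steps and lies in a set $\mathcal S$ is at most

$$C^k\int_{\mathcal S}\prod_{i=1}^mK(\mathbf s_{i-1},\mathbf s_i)\,d\mathbf s_0\cdots d\mathbf s_m, \tag{8.1}$$

where $\mathbf s_0$ ranges over $Q\times(0,1]$. Integrating out a position replaces a factor $K$ by $C/\chi$. With $b=(1-\bar\gamma)/2$, we have

$$\int_0^u\frac{s^{-b}}{\chi(s,u)}\,ds=\frac{u^{-b}}b,\qquad \int_s^1\frac{u^{-1}}{\chi(s,u)}\,du\le\frac{s^{-1}}{1-\bar\gamma}. \tag{8.2}$$

Let $\tau=2^{-c'n}$. Suppose the $\widehat G$-ball of radius $k$ contains a vertex born before time $\tau$, and take a nearest one. Its skeleton has decreasing birth times. Insert the factor $(\tau/s)^b\ge1$ at its last vertex and iterate the first formula in (8.2). This bounds the probability by $C^k\tau^b$.

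Otherwise all birth times in the ball are at least $\tau$. If the ball leaves $W_n$, then some skeleton has a step of length at least $\ell=2^{n-1}/k$. The spatial integral for this step gains a factor $(\tau\ell^d)^{1-\eta}$. By (8.2), the time integrals contribute at most $C^k\tau^{-1}$.

The total probability is therefore at most $C^k\big(\tau^b+\tau^{-1}(\tau\ell^d)^{1-\eta}\big)$. Choose first $c'$ small, and then $k=\lfloor cn\rfloor$ with $c$ small. ∎

## 9 From the limit to finite graphs

**Lemma 9.1.** *Let $n=\lfloor c_0\log t\rfloor$ with $c_0>0$ small. Then $G^t$ and $G^\infty$ can be coupled so that, with probability at least $1-Ct^{-c}$, they have the same vertices in $W_n$ and the same edges meeting $W_n$.*

*Proof.* Use the same points and marks above a fundamental cube centred at the origin. Let $\lambda$ be a large integer. Take $c_0$ so small that torus and Euclidean distances agree in $W_{\lambda^2n}$.

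By Lemma 3.2(a), except with probability $Ct^{-c}$, neither graph has an edge from $W_n$ to $W_{\lambda n}^c$, or from $W_{\lambda n}$ to $W_{\lambda^2n}^c$. On this event, Lemma 3.1(b) shows that each vertex in $W_{\lambda n}$ has the same children in both graphs. Every edge meeting $W_n$ has its older endpoint in $W_{\lambda n}$. ∎

We also use two results of [20, Sections 4 and 5.1]. The graph ${}^pG^\infty$ has at most one infinite component almost surely. The number $N_k$ of vertices of ${}^pG^t$ in components of size at least $k$ satisfies

$$N_k/t\longrightarrow p\,\mathbb P_p(|\mathcal C|\ge k)\quad\text{in probability}. \tag{9.1}$$

*Proof of Theorem A.* **(i)** If $p_c$ were climbing, Proposition 7.2 and Corollary 7.3 would give $\theta(p')>0$ for some $p'<p_c$. So $p_c$ is not climbing, and Proposition 4.1 gives the tail bound at $p_c$. It extends to $p\le p_c$ by monotonicity.

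For $p>p_c$, a given connected set of $k$ vertices retained at $p$ is also retained at $p_c$ with probability at least $(p_c/p)^k$. Hence $\theta(p)\le(p/p_c)^kCk^{-c}$. Take $k=\lceil1/(p-p_c)\rceil$ to obtain the bound on $\theta$.

For the torus, let $p\le p_c$ and take $n$ from Lemma 9.1. Combine that lemma with Proposition 4.1, Cauchy–Schwarz and translation invariance. The expected number of vertices of ${}^pG^t$ whose component reaches further than $2^{n+1}$ from them is then at most $Ct^{1-c}$. If $c_0$ is small, then with high probability every ball of radius $2^{n+1}$ contains at most $\sqrt t$ vertices. Markov's inequality gives the bound on $|C_1({}^pG^t)|$.

**(ii)** If $p>p_c$, then $p$ is climbing by Proposition 4.1. Apply Proposition 7.2 and Corollary 7.3.

**(iii)** Add two retained vertices $\mathbf x,\mathbf y$, independent and uniform in the torus times $(0,1]$. Choose a fundamental cube centred at the midpoint of a shortest segment between their positions $x,y$. Torus distances are at most Euclidean distances. So $G^t$ contains the Euclidean graph built from this cube, which we view as part of the infinite model. We define the vertices $\zeta_k(\cdot)$ without the two added points.

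Consider the event that $\mathbf x$ lies in an infinite component of ${}^pG^\infty$ with $\mathbf x$ added, and the corresponding event for $\mathbf y$. Each can be approximated by events in bounded regions. As $|x-y|\to\infty$ in probability, both occur with probability $\theta(p)^2+o(1)$.

On these events, uniqueness of the infinite component connects $\mathbf x$ to $\zeta_0(x)$ and $\mathbf y$ to $\zeta_0(y)$. The lengths of these paths, and the radii of the regions needed to build them, are tight. By Proposition 8.2, $\mathbf x$ and $\mathbf y$ are within graph distance $C\log t$ in ${}^pG^t$ with probability at least $\theta(p)^2-o(1)$. By Mecke's formula,

$$\mathbb E\,\#\{\text{ordered pairs within graph distance }C\log t\}\ge\big(p^2\theta(p)^2-o(1)\big)t^2 . \tag{9.2}$$

The number of ordered pairs in a common component is at most $|C_1|N_k+k|{}^pG^t|$, and $|C_1|\le\max(N_k,k)$. By (9.1), the second inequality gives $|C_1|/t\le p\theta(p)+o_{\mathbb P}(1)$. Together with (9.2), the first gives $\mathbb E|C_1|/t\ge p\theta(p)-o(1)$. Here uniform integrability follows from the Poisson number of vertices.

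Hence $|C_1|/t\to p\theta(p)$ in probability, and the expected number of connected pairs is $(p^2\theta(p)^2+o(1))t^2$. Comparing with (9.2), all but $o_{\mathbb P}(t^2)$ connected pairs are within graph distance $C\log t$.

Finally, Proposition 8.3 and Lemma 9.1 show that, for all but $o_{\mathbb P}(t)$ vertices of $G^t$, the graph ball of radius $c\log t$ stays within spatial distance $2^{n+1}$. So only $o_{\mathbb P}(t^2)$ pairs are within graph distance $c\log t$. ∎

**Remark 9.2 (Cases not covered).** On the curve $\delta\min\{1/2,1-\gamma\}=1$, edges of macroscopic length in young layers need be neither polynomially rare nor polynomially abundant, so neither proof of Proposition 7.2 applies. The assumption $d\ge2$ enters in Step 4 of that proof and in the comparison with bond percolation. We do not determine the exact order of $\theta(p)$ as $p\downarrow p_c$. In nonspatial preferential attachment it has an essential singularity [8].
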